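\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Homoclinic classes, periodic points, and surjunctivity]
{Expansive actions of sofic groups, homoclinic classes, periodic points, and surjunctivity}
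\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceccherini-Silberstein, Coornaert, and Li proved that an expansive action of a sofic group is surjunctive if it has weak specification, the strong topological Markov property, and nonnegative sofic entropy. We replace the first two hypotheses by minimality of the homoclinic relation and the ordinary topological Markov property, and show that, for infinite groups, all countable-to-one endomorphisms are then surjective. We remove the entropy hypothesis from their theorem for virtually free groups and free products of amenable groups. For actions with the pseudo-orbit tracing property we also remove it for surface groups, closed hyperbolic $3$-manifold groups, limit groups, and Baumslag--Solitar groups. The main step shows that strongly irreducible subshifts of finite type over finitely generated free groups have periodic points, as Poirier and Salo suspected.
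\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
For a finite set $A$ and a countable group $G$, the \emph{shift} action of $G$ on the compact space $A^G$ is defined by $gx(h)=x(g^{-1}h)$. Its nonempty closed invariant subsets are the \emph{subshifts}, and their continuous equivariant selfmaps are the \emph{cellular automata}. Gottschalk \cite{Got} asked for which groups all injective cellular automata $A^G\to A^G$ are surjective; such groups are called \emph{surjunctive}. Gromov \cite{Gro} and Weiss \cite{Wei} showed that sofic groups are surjunctive, and a non-surjunctive group is constructed in the recent preprint \cite{OAI}.

The same question can be asked for any \emph{dynamical system} $(X,G)$, that is, any action of a countable group $G$ by homeomorphisms of a nonempty compact metrizable space $X$. The continuous equivariant maps $X\to X$ are its \emph{endomorphisms}, and the system is \emph{surjunctive} if the injective ones are onto. Ceccherini-Silberstein, Coornaert, and Li \cite[Theorem 1.1]{CCL} proved that an expansive system over a sofic group is surjunctive under three hypotheses: the weak specification property, the strong topological Markov property, and the inequality $h_\Sigma(X,G)\ge 0$ for some sofic approximation $\Sigma$. Over amenable groups the first hypothesis alone is enough \cite{Li}. Over nonamenable groups the third is delicate, since it implies the existence of an invariant probability measure. Frisch, Seward, and Zucker \cite{FSZ} record as an open problem whether a subshift with weak specification (a \emph{strongly irreducible} subshift) can fail to carry such a measure.

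Two points $x,y\in X$ are \emph{homoclinic} if the distance from $gx$ to $gy$ tends to $0$ as $g\to\infty$. We call $(X,G)$ \emph{homoclinically minimal} if no proper closed invariant subset of $X$ contains an entire homoclinic class. For expansive systems this follows from weak specification, but it does not even imply mixing: consider the product of a full shift and a finite orbit. The \emph{topological Markov property} (TMP) of \cite{BGL} is the weakening of the strong topological Markov property in which the thickness of the boundary needed to splice along a finite set may depend on that set. Precise definitions are in Section~\ref{s:prelim}. Our first result weakens two hypotheses of \cite[Theorem 1.1]{CCL} and strengthens its conclusion.

\begin{theorem}\label{t:main}
Let $G$ be a countably infinite sofic group and let $(X,G)$ be an expansive, homoclinically minimal dynamical system with the TMP. Assume that $h_\Sigma(X,G)\ge0$ for some sofic approximation $\Sigma$ of $G$. Then every countable-to-one endomorphism of $(X,G)$ is surjective. In particular, $(X,G)$ is surjunctive.
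\end{theorem}

Our second result removes the entropy hypothesis. Let $\cC$ be the class of countable groups $G$ having a normal subgroup $H$ such that $G/H$ is amenable and every finitely generated subgroup of $H$ is free and is a coarse retract of $G$ (Definition~\ref{d:retract}). These groups are sofic \cite{ES}. The class $\cC$ contains the countable virtually free groups, the countable free products of amenable groups, the fundamental groups of closed hyperbolic surfaces and $3$-manifolds, the limit groups, and the Baumslag--Solitar groups (Lemma~\ref{l:class}).

\begin{theorem}\label{t:noentropy}
Let $(X,G)$ be an expansive dynamical system with the weak specification property. Assume one of the following:
\begin{enumerate}[{\rm (a)}]
\item $G$ is virtually free or a free product of amenable groups, and $(X,G)$ has the TMP;
\item $G\in\cC$, and $(X,G)$ has the pseudo-orbit tracing property.
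\end{enumerate}
Then $h_\Sigma(X,G)\ge0$ for some sofic approximation $\Sigma$ of $G$. Consequently, $X$ carries an invariant Borel probability measure and $(X,G)$ is surjunctive. If $G$ is infinite, every countable-to-one endomorphism is surjective.
\end{theorem}

Theorem~\ref{t:main} follows from the next two propositions.

\begin{proposition}\label{p:gap}
Let $G$ be a countable sofic group and let $(X,G)$ be an expansive dynamical system with the TMP. Let $Y\subset X$ be a nonempty closed invariant subset containing no homoclinic class of $X$. Then there is $\gamma>0$ such that $h_\Sigma(X,G)\ge h_\Sigma(Y,G)+\gamma$ for every sofic approximation $\Sigma$.
\end{proposition}

\begin{proposition}\label{p:countable}
Let $G$ be a countably infinite sofic group, let $(X,G)$ be expansive, and let $f$ be a countable-to-one factor map onto a dynamical system $(Y,G)$. Then $h_\Sigma(Y,G)\ge h_\Sigma(X,G)$ for every sofic approximation $\Sigma$.
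\end{proposition}

The counting scheme behind Proposition~\ref{p:gap} is that of \cite[Proposition 1.2]{CCL}, with specification replaced by surgery along finitely many homoclinic pairs. For subshifts, the strict inequality, and hence the surjunctivity assertion of Theorem~\ref{t:main}, can also be derived from the Lanford--Ruelle theorem of Barbieri and Meyerovitch \cite{BM}. A measure-theoretic counterpart of Proposition~\ref{p:countable} for finite-to-one maps is \cite[Proposition 5.4]{AMR}, where it is credited to work of Hayes.

Theorem~\ref{t:noentropy} rests on a construction of periodic points.

\begin{theorem}\label{t:periodic}
Let $(X,G)$ be an expansive dynamical system with the weak specification property. Let $L\le G$ be a finitely generated free subgroup and let $\pi\colon G\to L$ be a coarse retraction. Assume that $(X,G)$ has the pseudo-orbit tracing property, or that it has the TMP and $\pi$ has finite walls. Then the points with finite $L$-orbit are dense in $X$.

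In particular, if $G$ is finitely generated and virtually free and $(X,G)$ has the TMP, then the points with finite $G$-orbit are dense.
\end{theorem}

\begin{corollary}\label{c:sft}
Let $G\in\cC$ and let $X\subset A^G$ be a strongly irreducible subshift of finite type. Then $X$ is surjunctive and carries an invariant Borel probability measure. If $G$ is finitely generated and virtually free, then periodic configurations are dense in $X$.
\end{corollary}

Ceccherini-Silberstein and Coornaert \cite{CC} proved density of periodic configurations over residually finite groups, assuming that one exists. Poirier and Salo \cite{PS} suspected that one always exists over free groups, and Corollary~\ref{c:sft} confirms this. It also shows that no subshift of finite type over a group in $\cC$ can be the example sought in \cite{FSZ}. Our proof repairs the edges of a finite quotient graph one at a time, and is close in spirit to local mending in distributed computing \cite{mend}.

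For an action on a compact group by automorphisms, the points homoclinic to the identity form the \emph{homoclinic group}.

\begin{corollary}\label{c:group}
Let a countable sofic group $G$ act expansively by continuous automorphisms on a compact metrizable group $X$, not necessarily abelian. If the homoclinic group is dense, then $(X,G)$ is surjunctive.
\end{corollary}

This contains \cite[Corollary 1.4]{CCL}; the case of group shifts also follows from \cite{BM}. It is asked in \cite{CCL} whether all expansive finitely presented algebraic systems over sofic groups are surjunctive. Example~\ref{ex:alg} shows that they are not.

The statement one would most like is that expansivity and weak specification alone imply surjunctivity over every sofic group. We neither prove nor disprove it. Section~\ref{s:examples} exhibits two obstacles. Without the TMP, the entropy gap fails already over the free group of rank two (Example~\ref{ex:even}). Removing the entropy hypothesis over all sofic groups would prove the surjunctivity of every group with a finite normal subgroup and a finitely presented sofic quotient (Proposition~\ref{p:extension}).

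\section{Preliminaries}\label{s:prelim}

\subsection{General notation}
We write $[d]=\{1,\dots,d\}$, and $\cF(G)$ for the set of nonempty finite subsets of $G$. A dynamical system $(X,G)$ always comes with a compatible metric $\rho$. For $A\subset G$ we put $\rho_A(x,y)=\sup_{g\in A}\rho(gx,gy)$, with $\rho_\varnothing=0$.

\subsection{Expansivity}
The system is \emph{expansive}, with \emph{expansivity constant} $c>0$, if $\rho_G(x,y)\le c$ forces $x=y$. By compactness \cite[Lemma 2.2]{CCL}, for each $\eps>0$ we can then fix a symmetric set $K(\eps)\in\cF(G)$ containing $1_G$ such that
\begin{equation}\label{e:unif}
\rho_{K(\eps)}(x,y)\le c\quad\Longrightarrow\quad\rho(x,y)<\eps .
\end{equation}
Hence $\rho_{K(\eps)A}(x,y)\le c$ implies $\rho_A(x,y)\le\eps$, for every $A\subset G$. If $G$ is finite, then $X$ is finite and surjunctivity is trivial.

\subsection{Specification, Markov, and tracing properties}
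We use \emph{weak specification} only through the following consequence of its definition \cite[Section 2.7]{CCL}. For every $\eps>0$ there is a symmetric $F\in\cF(G)$ containing $1_G$ such that, whenever $A_1,A_2\subset G$ satisfy $FA_1\cap FA_2=\varnothing$ and $x_1,x_2\in X$, some $z\in X$ satisfies $\rho_{A_i}(z,x_i)\le\eps$ for $i=1,2$. The sets $A_i$ may be infinite.

\begin{lemma}\label{l:dense}
In an expansive system with weak specification, every homoclinic class is dense. In particular, the system is homoclinically minimal.
\end{lemma}
\begin{proof}
Let $x,y\in X$ and $\eps>0$. There is $z\in X$ with $\rho_{K(\eps)}(z,x)\le c$ and $\rho(gz,gy)\le c$ for all but finitely many $g$. By \eqref{e:unif}, $\rho(z,x)<\eps$ and $z$ is homoclinic to $y$.
\end{proof}

\begin{definition}[\cite{BGL}]
The system $(X,G)$ has the \emph{TMP} if for each $\eps>0$ there is $\delta>0$ such that every $A\in\cF(G)$ has a finite \emph{memory set} $B\supset A$ with the following property. If $\rho_{B\setminus A}(x,y)\le\delta$, then some $z\in X$ satisfies $\rho_B(z,x)\le\eps$ and $\rho_{G\setminus A}(z,y)\le\eps$.
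\end{definition}

The \emph{strong} TMP asks that one can take $B=FA$, with $F$ depending only on $\eps$. The \emph{pseudo-orbit tracing property} (POTP) asks that for each $\eps>0$ there be $\delta>0$ and $S\in\cF(G)$ such that every family $(x_g)_{g\in G}$ with $\rho(sx_g,x_{sg})<\delta$ for $s\in S$, $g\in G$, admits $x\in X$ with $\rho(gx,x_g)<\eps$ for all $g$. Subshifts of finite type have the POTP, and the POTP implies the strong TMP, hence the TMP \cite{BGL}.

\subsection{Sofic topological entropy}
A \emph{sofic approximation} $\Sigma=(d_j,\sigma_j)_j$ consists of maps $\sigma_j\colon G\to\Sym(d_j)$, with $d_j\to\infty$, that are asymptotically multiplicative and asymptotically free in the normalized Hamming metric. For $\sigma\colon G\to\Sym(d)$, $F\in\cF(G)$, and $\delta>0$, let $\Map(X,F,\delta,\sigma)$ be the set of maps $\varphi\colon[d]\to X$ with
\[
\frac1d\sum_{a\in[d]}\rho(\varphi(\sigma_sa),s\varphi(a))^2<\delta^2\qquad\text{for all }s\in F.
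\]
Let $N_\eps(\cdot)$ denote the largest size of a subset whose distinct elements are at distance at least $\eps$ for the metric $\rho_\infty(\varphi,\psi)=\max_a\rho(\varphi(a),\psi(a))$. With $\log0=-\infty$, the entropy of Kerr and Li \cite{KL,KLbook} is
\[
h_\Sigma(X,G)=\sup_{\eps>0}\ \inf_{F,\delta}\ \limsup_{j\to\infty}\frac1{d_j}\log N_\eps(\Map(X,F,\delta,\sigma_j)).
\]
If $c$ is an expansivity constant, then by \cite[Lemma 2.13]{CCL}
\begin{equation}\label{e:const}
h_\Sigma(X,G)=\inf_{F,\delta}\ \limsup_{j\to\infty}\frac1{d_j}\log N_{c/2}(\Map(X,F,\delta,\sigma_j))<+\infty .
\end{equation}

Let $1_G\in F\in\cF(G)$ and $\xi>0$. We call $a\in[d]$ \emph{$(F,\xi)$-good} for $\varphi$ if the points $\sigma_sa$, $s\in F$, are distinct and
\[
\sigma_s\sigma_ta=\sigma_{st}a,\qquad \rho(\varphi(\sigma_sa),s\varphi(a))\le\xi\qquad\text{for all }s,t\in F.
\]
Then $\sigma_{1_G}a=a$. Chebyshev's inequality gives the following.

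\begin{lemma}\label{l:good}
Given $F$, $\xi$, and $\theta>0$, there is $\zeta>0$ such that, for all large $j$, every $\varphi\in\Map(X,F,\zeta,\sigma_j)$ has at least $(1-\theta)d_j$ points that are $(F,\xi)$-good. \qed
\end{lemma}

\subsection{Coarse retracts}
\begin{definition}\label{d:retract}
A \emph{coarse retraction} of $G$ onto a subgroup $L$ is a map $\pi\colon G\to L$ such that $\pi(gl)=\pi(g)l$ for all $g\in G$, $l\in L$, and the set $\{\pi(sg)\pi(g)^{-1}:g\in G\}$ is finite for each $s\in G$. If one exists, $L$ is a \emph{coarse retract}. We say that $\pi$ has \emph{finite walls} if $\{g\in G:\pi(g)=1_G\ne\pi(sg)\}$ is finite for each $s\in G$.
\end{definition}

If $r\colon G_0\to L$ is a homomorphic retraction from a subgroup of finite index and $t$ runs over a left transversal of $G_0$, then $tg_0\mapsto r(g_0)$ is a coarse retraction. When $L=G_0$ it has finite fibers, hence finite walls. A quasiconvex subgroup of a hyperbolic group is also a coarse retract, by an equivariant choice of nearest-point projection.

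\begin{lemma}\label{l:tree}
Let $G$ act without inversions on a tree $\cT$, and let $L\le G$ be finitely generated and act freely. Then $L$ is free and there is a coarse retraction $G\to L$. It can be chosen with finite walls if the edge stabilizers of $G$ are finite.
\end{lemma}
\begin{proof}
Write the action on the right and fix a vertex $o$. The group $L$ is free, and it acts cocompactly on the locally finite subtree $\cT_0$ spanned by $oL$. Let $r\colon\cT\to\cT_0$ be the nearest-point projection and let $V_0$ be a finite set of representatives for the $L$-orbits of vertices of $\cT_0$. Define $\pi(g)\in L$ by $r(og)\in V_0\pi(g)$. The distance from $r(osg)$ to $r(og)$ is at most the distance from $os$ to $o$, so $\pi$ is a coarse retraction. If $\pi(g)=1_G\ne\pi(sg)$, then the geodesic $[o,os]g$ contains one of the finitely many edges of $\cT_0$ incident to $V_0$. When edge stabilizers are finite, this leaves finitely many possibilities for $g$.
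\end{proof}

\begin{lemma}\label{l:class}
The groups listed before Theorem~\ref{t:noentropy} belong to $\cC$. For virtually free groups and free products of amenable groups, the retractions can be chosen with finite walls.
\end{lemma}
\begin{proof}
A virtually free group acts without inversions on a tree with finite stabilizers \cite[Chapter IV]{DD}; let $H$ be a free normal subgroup of finite index. For a free product of amenable groups, let $H$ be the kernel of the map onto their direct sum. For $\langle a,t\mid ta^mt^{-1}=a^n\rangle$, let $H$ be the kernel of the affine action $a(x)=x+1$, $t(x)=nx/m$ on $\mathbb{Q}$. In each case $G/H$ is amenable and $H$ acts freely on the given tree or the Bass--Serre tree, so Lemma~\ref{l:tree} applies. Edge stabilizers are finite in the first two cases.

For a closed hyperbolic surface take $H=[G,G]$, whose finitely generated subgroups are free and quasiconvex. The group of a closed hyperbolic $3$-manifold has a subgroup $S\rtimes\Z$ of finite index, where $S$ is the group of a fiber surface \cite{Ag}. Let $H$ be the normal core of $[S,S]$ in $G$; then $G/H$ is virtually solvable. Finitely generated subgroups of infinite index in $S$ are free, and they are quasiconvex in $G$ \cite{SS}. Finally, a limit group has a free normal subgroup with nilpotent quotient \cite{Ko}, and each of its finitely generated subgroups is a retract of a subgroup of finite index \cite{Wil}.
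\end{proof}

\section{Proofs}

\subsection{The entropy gap}
In this subsection $(X,G)$ is expansive with constant $c$ and has the TMP, and $\eps\coloneqq c/16$. We first show that any number of local surgeries can be performed without accumulating errors.

\begin{lemma}\label{l:surgery}
Let $(x_i,y_i)_{i\in I}$ be a family of homoclinic pairs and let $E_i\in\cF(G)$. There are finite sets $D_i\supset E_i\cup\{1_G\}$ and open neighborhoods $U_i$ of $y_i$ with the following property. Let $y\in X$, let $V\subset G$ be finite, and let $p\colon V\to I$ be such that $sy\in U_{p(s)}$ for $s\in V$ and the sets $D_{p(s)}s$ are pairwise disjoint. Then some $z\in X$ satisfies
\[
\rho_{D_{p(s)}}(sz,x_{p(s)})\le\eps\ \text{ for }s\in V,\qquad \rho(gz,gy)\le\eps\ \text{ for }g\notin\bigcup_{s\in V}D_{p(s)}s .
\]
\end{lemma}
\begin{proof}
Put $K=K(\eps)$ and let $\delta\le\eps$ be given by the TMP for $\eps$. Choose $A_i\in\cF(G)$ containing $1_G$ with $\rho_{G\setminus A_i}(x_i,y_i)\le\delta/2$, and a memory set $B_i$ for $A_i$. Set
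\[
D_i=E_i\cup KA_i\cup K(\delta/2)B_i,\qquad U_i=\{x\in X:\rho_{KD_i}(x,y_i)<\eps\}.
\]
Given $y,V,p$, we abbreviate the index $p(s)$ to $s$. For $s\in V$ we have
\begin{equation}\label{e:collar}
\rho(gs^{-1}x_s,gy)\le2\eps\qquad\text{for }g\in(KD_s\setminus A_s)s .
\end{equation}
For $W\subset V$ define $u_W\colon G\to X$ by $u_W(g)=s^{-1}x_s$ if $g\in D_ss$ with $s\in W$, and $u_W(g)=y$ otherwise. We construct inductively $z_W\in X$ with $\rho(gz_W,gu_W(g))\le\eps$ for all $g$, starting from $z_\varnothing=y$. Then $z_V$ is the required point.

Let $t\in V\setminus W$ and put $u=u_{W\cup\{t\}}$. As $u_W=y$ on $D_tt$, we have $\rho_{D_t}(tz_W,y_t)\le2\eps\le c$. Hence $\rho_{B_t}(tz_W,y_t)\le\delta/2$ and $\rho_{B_t\setminus A_t}(tz_W,x_t)\le\delta$. The TMP yields $z$ with $\rho_{B_t}(tz,x_t)\le\eps$ and $\rho_{G\setminus A_t}(tz,tz_W)\le\eps$. Using \eqref{e:collar} on $(D_t\setminus A_t)t$, we get $\rho(gz,gu(g))\le4\eps$ for all $g$.

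Now let $g\in G$ and $k\in K$. If $kg\in A_ss$ for some $s\in W\cup\{t\}$, then $g\in D_ss$ and $u(g)=u(kg)$. Otherwise \eqref{e:collar} shows that both $kg\,u(g)$ and $kg\,u(kg)$ are within $2\eps$ of $kgy$. In either case $\rho(kgz,kg\,u(g))\le8\eps\le c$. By \eqref{e:unif}, $\rho(gz,gu(g))<\eps$, and we may take $z_{W\cup\{t\}}=z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gap}]
For each $y\in Y$ pick $x\notin Y$ homoclinic to $y$, and take $E=K(\rho(x,Y))$. Apply Lemma~\ref{l:surgery} to this family, and keep finitely many indices $1,\dots,n$ such that $U_1,\dots,U_n$ cover $Y$. By \eqref{e:unif},
\begin{equation}\label{e:far}
\rho_{D_i}(x_i,y)>c\qquad\text{for all }i\in[n]\text{ and }y\in Y.
\end{equation}
Put $D=\bigcup_{i\le n}D_i$. By compactness there are $0<\xi\le\eps$ and a map $\iota\colon Y\to[n]$ such that $U_{\iota(y)}$ contains the closed $\xi$-ball around $y$. Choose $0<\eta\le c/4$ such that $\rho(x,x')<\eta$ implies $\rho_D(x,x')<c/2$. Fix a partition $\cQ$ of $X$ into $q$ sets of diameter less than $c/2$. We show that
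\[
\gamma=\frac{\log(1+q^{-|D|})}{2|D|^2}
\]
has the required property.

Fix $K_0\in\cF(G)$ and $\delta>0$. Put
\[
M=D\cup K(\delta/2)\cup K(\delta/2)K_0,\qquad F=D^{-1}M\supset M,
\]
and take $0<\theta\le1/(2|D|^2)$ with $2\theta\diam(X)^2<\delta^2/2$. Let $\zeta$ be given by Lemma~\ref{l:good} for $F,\xi,\theta$, and write $(d,\sigma)=(d_j,\sigma_j)$ with $j$ large. Let $\Phi$ be a $(\rho_\infty,c/2)$-separated subset of $\Map(Y,F,\zeta,\sigma)$ of maximal size. For $\varphi\in\Phi$ let $W_\varphi$ be its set of $(F,\xi)$-good points.

Choose $\Lambda\subset[d]$ maximal such that the sets $\sigma(D)b$, $b\in\Lambda$, are pairwise disjoint. Then $|\Lambda|\ge d/|D|^2$, so $\Lambda_\varphi\coloneqq\Lambda\cap W_\varphi$ has at least $d/(2|D|^2)$ elements.

Let $\varphi\in\Phi$ and $B\subset\Lambda_\varphi$, and write $i(b)=\iota(\varphi(b))$. Define $\tau\colon[d]\to X$ by
\[
\tau(\sigma_gb)=gx_{i(b)}\qquad(b\in B,\ g\in D_{i(b)}),
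\]
and $\tau=\varphi$ at all other points. We turn $\tau$ into a map $\psi=\psi_{\varphi,B}$ as follows. For $a\notin W_\varphi$ put $\psi(a)=\tau(a)$. For $a\in W_\varphi$ put $V=\{s\in F:\sigma_sa\in B\}$ and $p(s)=i(\sigma_sa)$. Then $s\varphi(a)\in U_{p(s)}$ for $s\in V$. The sets $Ds$, $s\in V$, are disjoint: if $gs=g's'$, then $\sigma_g\sigma_sa=\sigma_{g'}\sigma_{s'}a$, so $\sigma_sa=\sigma_{s'}a$ and $s=s'$. Let $\psi(a)$ be the point given by Lemma~\ref{l:surgery} for $y=\varphi(a)$.

For $a\in W_\varphi$ and $g\in M$ we have
\begin{equation}\label{e:trace}
\rho(g\psi(a),\tau(\sigma_ga))\le2\eps .
\end{equation}
Indeed, if $g=g's$ with $s\in V$ and $g'\in D_{p(s)}$, then $\tau(\sigma_ga)=g'x_{p(s)}$, which is within $\eps$ of $g\psi(a)$. Suppose that $g$ is not of this form. An equality $\sigma_ga=\sigma_{g'}b$ with $b\in B$ and $g'\in D_{i(b)}$ would give $\sigma_sa=b$ for $s=g'^{-1}g\in F$, which is excluded. So $\tau(\sigma_ga)=\varphi(\sigma_ga)$, and this point is within $\xi+\eps$ of $g\psi(a)$. Taking $g=1_G$ in \eqref{e:trace}, we see that $\rho_\infty(\psi,\tau)\le2\eps$.

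\medskip\noindent
{\bf Claim 1.} $\psi_{\varphi,B}\in\Map(X,K_0,\delta,\sigma)$.

Let $k\in K_0$ and suppose that $a,\sigma_ka\in W_\varphi$. For $g\in K(\delta/2)$, both $g\psi(\sigma_ka)$ and $gk\psi(a)$ are within $2\eps$ of $\tau(\sigma_{gk}a)$ by \eqref{e:trace}. Hence $\rho(\psi(\sigma_ka),k\psi(a))<\delta/2$ by \eqref{e:unif}. At most $2\theta d$ points $a$ are excluded, and the claim follows from the choice of $\theta$.

\medskip
For $B\subset\Lambda$, sort the maps $\varphi\in\Phi$ with $B\subset\Lambda_\varphi$ according to the cells of $\cQ$ containing their values on $\sigma(D)B$. Let $\Phi_B$ be a largest class, so that
\[
|\Phi_B|\ge q^{-|D||B|}\,|\{\varphi\in\Phi:B\subset\Lambda_\varphi\}|.
\]

\noindent
{\bf Claim 2.} {\it The maps $\psi_{\varphi,B}$, for $B\subset\Lambda$ and $\varphi\in\Phi_B$, are pairwise at $\rho_\infty$-distance at least $\eta$.}

Let $\psi=\psi_{\varphi,B}$ and $\psi'=\psi_{\varphi',B'}$. If $B=B'$ and $\varphi\ne\varphi'$, then $\rho(\varphi(a),\varphi'(a))\ge c/2$ for some $a$, necessarily outside $\sigma(D)B$. Thus $\rho(\psi(a),\psi'(a))\ge c/2-4\eps\ge\eta$.

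Otherwise we may assume that there is $b\in B\setminus B'$. By construction $\rho_{D_{i(b)}}(\psi(b),x_{i(b)})\le\eps$. The map $\tau'$ associated with $(\varphi',B')$ agrees with $\varphi'$ on $\sigma(D)b$, which contains $b$. So $\psi'(b)=\varphi'(b)$ if $b\notin W_{\varphi'}$, while $\rho_D(\psi'(b),\varphi'(b))\le3\eps$ by \eqref{e:trace} if $b\in W_{\varphi'}$. Since $\varphi'(b)\in Y$, \eqref{e:far} gives $\rho_D(\psi(b),\psi'(b))>c-4\eps>c/2$. Hence $\rho(\psi(b),\psi'(b))\ge\eta$, proving the claim.

\medskip
The two claims give
\[
N_\eta(\Map(X,K_0,\delta,\sigma))\ge\sum_{B\subset\Lambda}|\Phi_B|\ge\sum_{\varphi\in\Phi}\ \sum_{B\subset\Lambda_\varphi}q^{-|D||B|}=\sum_{\varphi\in\Phi}(1+q^{-|D|})^{|\Lambda_\varphi|}\ge|\Phi|e^{\gamma d}.
\]
Let $j\to\infty$, apply \eqref{e:const} to $Y$, and take the infimum over $K_0$ and $\delta$. As $\eta$ and $\gamma$ do not depend on these parameters, $h_\Sigma(X,G)\ge h_\Sigma(Y,G)+\gamma$.
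\end{proof}

\subsection{Countable-to-one maps}
\begin{proof}[Proof of Proposition~\ref{p:countable}]
Suppose that $h_\Sigma(Y,G)<\beta<\beta+\gamma<h_\Sigma(X,G)$ for some real $\beta,\gamma$. Let $\rho'$ be the metric on $Y$, and let $F_n$ be finite sets increasing to $G$.

For each $n$ there are $F',\delta'$ with $N_{1/n}(\Map(Y,F',\delta',\sigma_j))\le e^{\beta d_j}$ for all large $j$. Choose $F\supset F_n\cup F'$ and $\delta\le1/n$ such that composition with $f$ sends $\Map(X,F,\delta,\sigma_j)$ into $\Map(Y,F',\delta',\sigma_j)$. By \eqref{e:const} and the pigeonhole principle, there are $j_n\ge n$ and a $(\rho_\infty,c/2)$-separated set $\Phi_n\subset\Map(X,F_n,1/n,\sigma_{j_n})$ with
\[
|\Phi_n|\ge e^{\gamma d_{j_n}},\qquad\rho'_\infty(f\circ\varphi,f\circ\varphi')\le2/n\quad\text{for all }\varphi,\varphi'\in\Phi_n .
\]
Choose $\varphi_0,\varphi_1,\dots\in\Phi_n$ and $a\in[d_{j_n}]$ independently and uniformly, and let $\mu_n$ be the law of $(\varphi_i(a))_{i\ge0}\in X^\N$. Passing to a subsequence, we may assume that $\mu_n$ converges weakly to a measure $\mu$. It is exchangeable, and $\mu$-almost surely all the $f(x_i)$ coincide. By de Finetti's theorem, $\mu$ is a mixture of product measures $\nu^{\N}$. Almost every such $\nu$ is carried by one fiber of $f$, hence by a countable set. So $\mu$-almost surely $x_0\in\{x_1,x_2,\dots\}$.

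Put $\eps=c/16$ and fix a partition $\cQ$ of $X$ into $q$ sets of diameter less than $c/2$. Take $0<\theta<1$ with $(2+4\log q)\theta<\gamma$, and then $k$ with $\mu(x_0\in\{x_1,\dots,x_k\})>1-\theta$. Put $\lambda=\theta/k$. As $G$ is infinite, there is $E\in\cF(G)$ containing $1_G$ with $\lambda^{-1/(\theta|E|)}\le e^\theta$.

Let $n$ be large and write $(d,\sigma)=(d_{j_n},\sigma_{j_n})$. The open set $\{\min_{i\in[k]}\rho_E(x_0,x_i)<\eps\}$ has $\mu_n$-measure greater than $1-\theta$. By Fubini's theorem and Markov's inequality we can fix $\varphi_1,\dots,\varphi_k\in\Phi_n$ such that at least half of the maps $\varphi\in\Phi_n$ have the following property: for at least $(1-2\theta)d$ points $a$, there is $i(a)\in[k]$ with $\rho_E(\varphi(a),\varphi_{i(a)}(a))<\eps$.

Consider such a map $\varphi$. Let $W$ consist of those of these points that are $(E,\eps)$-good for all of $\varphi,\varphi_1,\dots,\varphi_k$. By Lemma~\ref{l:good}, $|W|\ge(1-3\theta)d$ for large $n$, and
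\begin{equation}\label{e:copy}
\rho(\varphi(\sigma_ga),\varphi_{i(a)}(\sigma_ga))\le3\eps\qquad(a\in W,\ g\in E).
\end{equation}
Build $S\subset W$ greedily, adding a point as long as this enlarges $C=\sigma(E)S$ by at least $\theta|E|$ elements. At the end $|S|\le d/(\theta|E|)$, and $|\sigma(E)a\setminus C|<\theta|E|$ for every $a\in W$. Counting the pairs $(g,a)\in E\times[d]$ with $\sigma_ga\notin C$ gives $|[d]\setminus C|\le4\theta d$.

Record the set $S$, the function $i|_S$, and the cell of $\cQ$ containing $\varphi(a)$ for each $a\notin C$. By \eqref{e:copy}, two maps with the same record are at $\rho_\infty$-distance less than $c/2$, so they are equal. The number of pairs $(S,i|_S)$ is at most
\[
\sum_{m\le d/(\theta|E|)}\binom dm k^m\le\lambda^{-d/(\theta|E|)}(1+k\lambda)^d\le e^{2\theta d}.
\]
Therefore $e^{\gamma d}\le|\Phi_n|\le2e^{2\theta d}q^{4\theta d}$, which is false for large $n$.
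\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f$ be a countable-to-one endomorphism and put $Y=f(X)$. If $Y\ne X$, then $Y$ contains no homoclinic class. Propositions~\ref{p:gap} and~\ref{p:countable} then give $h_\Sigma(X,G)\ge h_\Sigma(X,G)+\gamma$ with $\gamma>0$. This is impossible, since $0\le h_\Sigma(X,G)<+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:group}]
We may assume that $G$ is infinite. The identity $e\in X$ is fixed, so $h_\Sigma(X,G)\ge0$. Homoclinic classes are cosets of the homoclinic group, hence dense.

The TMP holds for every action by automorphisms \cite{BGL}; we recall the argument. Take $\rho$ bi-invariant, put $\delta=\eps/2$, and let $A\in\cF(G)$. By compactness there is a finite $B\supset A$ such that every $w$ with $\rho_{B\setminus A}(w,e)\le\delta$ admits $w'$ with $\rho_{G\setminus A}(w',e)\le\delta$ and $\rho_A(w,w')\le\delta$. Given $x,y$ with $\rho_{B\setminus A}(x,y)\le\delta$, take $w=xy^{-1}$ and $z=w'y$. So Theorem~\ref{t:main} applies.
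\end{proof}

\subsection{Periodic points}
In this subsection we assume the hypotheses of Theorem~\ref{t:periodic} and put $\eps\coloneqq c/3$. Let $T$ be the Cayley tree of $L$, with edges $\{w,sw\}$ for $s$ in a fixed basis. The group $L$ acts on $T$ by right multiplication. Write $\dist$ for the tree metric and $N_r(\Omega)$ for the closed $r$-neighborhood of $\Omega\subset L$.

We say that $x,y\in X$ are \emph{$\alpha$-close over $\Omega$} if $\rho_{\pi^{-1}(\Omega)}(x,y)\le\alpha$. For $\alpha=\eps$ we write $x\equiv y$ over $\Omega$. For $l\in L$, this is equivalent to $l^{-1}x\equiv l^{-1}y$ over $\Omega l$.

For each $s\in G$ the quantity $\dist(\pi(sg),\pi(g))$ is bounded in $g$. So \eqref{e:unif} and weak specification provide integers $k$ and $R$ such that:
\begin{enumerate}
\item[(E)] if $x,y$ are $3\eps$-close over $N_k(\Omega)$, then $x\equiv y$ over $\Omega$;
\item[(S)] for all $x,y\in X$ and $\Omega\subset L$, there is $z\in X$ with $z\equiv x$ over $\Omega$ and $z\equiv y$ over $L\setminus N_R(\Omega)$.
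\end{enumerate}

\begin{lemma}\label{l:splice}
Assume the TMP and that $\pi$ has finite walls. There is $m$ with the following property. Let $e$ be an edge of $T$, dividing $L$ into half-trees $T^-$ and $T^+$. If $x\equiv y$ over $N_m(e)$, then some $z\in X$ satisfies $z\equiv x$ over $T^-$ and $z\equiv y$ over $T^+$.
\end{lemma}
\begin{proof}
There are finitely many $L$-orbits of edges, so we may fix $e$. Put $P^\pm=\pi^{-1}(T^\pm)$. Let $\delta\le\eps$ be given by the TMP for $\eps/2$, and let $F$ be given by weak specification for $\delta/2$.

The set $FP^-\cap FP^+$ is finite. Indeed, if $g\in P^-$ and $sg\in P^+$ with $s\in F^2$, then $\pi(g)$ is at bounded distance from $e$ and $\pi(sg)\ne\pi(g)$. As walls are finite, there are only finitely many such $g$.

Put $A=\{1_G\}\cup F(FP^-\cap FP^+)$. Then $F(P^-\setminus A)$ and $F(P^+\setminus A)$ are disjoint, so there is $z'$ with
\[
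\rho_{P^-\setminus A}(z',x)\le\delta/2,\qquad\rho_{P^+\setminus A}(z',y)\le\delta/2 .
\]
Let $B$ be a memory set for $A$, and choose $m$ with $\pi(K(\delta/2)B)\subset N_m(e)$. If $x\equiv y$ over $N_m(e)$, then $\rho_B(x,y)\le\delta/2$, and so $\rho_{B\setminus A}(x,z')\le\delta$. The TMP gives $z$ with $\rho_B(z,x)\le\eps/2$ and $\rho_{G\setminus A}(z,z')\le\eps/2$. Considering $A$ and its complement separately, we find $\rho_{P^-}(z,x)\le\eps$ and $\rho_{P^+}(z,y)\le\eps$.
\end{proof}

A point $z$ \emph{traces} a family $(x_w)_{w\in L}$ in $X$ if $z\equiv x_w$ over $\{w\}$ for all $w$. By expansivity there is at most one such point.

\begin{lemma}\label{l:trace}
There is $n$ such that a family $(x_w)_{w\in L}$ is traced whenever $x_u\equiv x_v$ over $N_n(\{u,v\})$ for every edge $\{u,v\}$ of $T$.
\end{lemma}
\begin{proof}
Let $r$ be an integer, to be chosen below, and put $n=r+2rk$. We first show that such a family satisfies
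\begin{equation}\label{e:coherent}
x_u\equiv x_v\text{ over }\{w\}\qquad\text{whenever }u,v\in N_r(w).
\end{equation}
The geodesic $u=u_0,\dots,u_j=v$ lies in $N_r(w)$ and $j\le2r$. Thus $x_{u_i}\equiv x_{u_{i+1}}$ over $N_{2rk}(w)$ for $i<j$. By (E) and induction on $i$, we have $x_{u_0}\equiv x_{u_i}$ over $N_{(2r-i)k}(w)$. This gives \eqref{e:coherent}.

Assume first the POTP, and let $S,\delta$ be given by it for $\eps$. Take $r$ so large that $\pi(g),\pi(sg)\in N_r(\pi(tsg))$ for all $g\in G$, $s\in S$, and $t\in K(\delta)$. Then \eqref{e:coherent} and \eqref{e:unif} give $\rho(sg\,x_{\pi(g)},sg\,x_{\pi(sg)})<\delta$. So the POTP applies to the family $(g\,x_{\pi(g)})_{g\in G}$, and the resulting point traces $(x_w)$.

Now assume the TMP and finite walls, and take $r=m+k+1$. Exhaust $T$ by finite subtrees $C_0=\{1_G\}\subset C_1\subset\cdots$, adding one vertex at a time. Let $p_j$ be the nearest-point projection onto $C_j$. We construct $z_j$ tracing $(x_{p_j(w)})_{w\in L}$; any cluster point of $(z_j)$ then traces $(x_w)$. Start with $z_0=x_{1_G}$.

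Let $v$ be the new vertex of $C_{j+1}$, attached by the edge $e=\{u,v\}$, with $u\in T^-$ and $v\in T^+$. For $w\in N_{m+k}(e)$, both $p_j(w)$ and $v$ lie in $N_r(w)$. By \eqref{e:coherent}, $z_j$ and $x_v$ are $2\eps$-close over $N_{m+k}(e)$. Hence $z_j\equiv x_v$ over $N_m(e)$. Lemma~\ref{l:splice} gives $z$ with $z\equiv z_j$ over $T^-$ and $z\equiv x_v$ over $T^+$. Writing $p=p_{j+1}$, we see that $z$ and $x_{p(w)}$ are $2\eps$-close over $\{w\}$, for every $w$.

If $w'\in N_k(w)$ and $p(w')\ne p(w)$, then both projections lie on the geodesic from $w$ to $w'$. So $x_{p(w)}\equiv x_{p(w')}$ over $\{w'\}$ by \eqref{e:coherent}. It follows that $z$ and $x_{p(w)}$ are $3\eps$-close over $N_k(w)$. By (E) we may take $z_{j+1}=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:periodic}]
Let $n$ be given by Lemma~\ref{l:trace}. Since $L$ is residually finite, it has a normal subgroup $L_0$ of finite index whose nontrivial elements have length greater than $4n+2R+4$. By normality, each of them moves every vertex of $T$ by more than this distance.

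Call a family $(x_w)_{w\in L}$ \emph{equivariant} if $x_{wl}=l^{-1}x_w$ for all $w\in L$ and $l\in L_0$. Such families exist, since $L_0$ acts freely on $L$. Call an edge $\{u,v\}$ \emph{matched} if $x_u=x_v$. The set $E$ of matched edges is a union of $L_0$-orbits, and there are only finitely many orbits of edges. Choose an equivariant family for which $E$ contains as many orbits as possible. We show that every edge is matched.

Suppose that $e=\{u,v\}$ is not. By (S) there is $y\in X$ with
\[
y\equiv x_v\text{ over }N_n(e),\qquad y\equiv x_u\text{ over }L\setminus N_{n+R}(e).
\]
Put $D=N_{2n+R+1}(e)$. The sets $Dl$, $l\in L_0$, are pairwise at distance at least $2$. Let $C_u$ be the component of $u$ in the forest $(L,E)$. The family is constant on $C_u$, and $v\notin C_u$. Define a new equivariant family by
\[
x'_w=l^{-1}y\quad\text{if }w\in(C_u\cap D)l\text{ with }l\in L_0,\qquad x'_w=x_w\quad\text{otherwise}.
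\]
Put $E'=E\cup eL_0$. We claim that
\begin{equation}\label{e:almost}
x'_a\equiv x'_b\text{ over }N_n(\{a,b\})\qquad\text{for every }\{a,b\}\in E'.
\end{equation}
For $e$ this holds because $x'_u=y$ and $x'_v=x_v$, and it follows for $eL_0$ by equivariance. For an edge of $E$ with zero or two modified endpoints, we have $x'_a=x'_b$. In the remaining case we may assume, after translating, that $a\in C_u\cap D$ and $b\in C_u\setminus D$. Then $x'_a=y$ and $x'_b=x_u$, and $N_n(\{a,b\})$ is disjoint from $N_{n+R}(e)$. This proves \eqref{e:almost}.

Let $C$ be a component of $(L,E')$ and let $p_C\colon L\to C$ be the nearest-point projection. The endpoints of any edge outside $C$ have the same projection. So, by \eqref{e:almost} and Lemma~\ref{l:trace}, the family $(x'_{p_C(w)})_{w\in L}$ is traced by a point $z_C$. Uniqueness of the tracing point gives $z_{Cl}=l^{-1}z_C$ for $l\in L_0$. Assigning $z_C$ to every vertex of $C$ therefore defines an equivariant family in which all edges of $E'$ are matched. This contradicts maximality.

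Thus the maximal family is constant, and its value $x$ is fixed by $L_0$.

To prove density, let $y\in X$ and $\eta>0$, and put $\Omega=\pi(K(\eta))$. Take $y'$ with $y'\equiv y$ over $\Omega$ and $y'\equiv x$ over $L\setminus N_R(\Omega)$. Put $D=N_{R+n+1}(\Omega)$, and choose $L_1\le L_0$ of finite index such that the sets $Dl$, $l\in L_1$, are pairwise at distance at least $2$. The family equal to $l^{-1}y'$ on $Dl$, for $l\in L_1$, and to $x$ elsewhere satisfies the hypothesis of Lemma~\ref{l:trace}. Its tracing point $z$ is fixed by $L_1$, by uniqueness. It is $2\eps$-close to $y$ over $\Omega$, so $\rho(z,y)<\eta$.

For the last assertion of the theorem, take for $L$ a free subgroup of finite index.
\end{proof}

\subsection{Removing the entropy hypothesis}
The next lemma adapts the proof in \cite{ES} that sofic-by-amenable groups are sofic.

\begin{lemma}\label{l:folner}
Let $(X,G)$ be a dynamical system with $G$ sofic, and let $H$ be a normal subgroup with $G/H$ amenable. If every finitely generated subgroup of $H$ has a finite orbit in $X$, then $h_\Sigma(X,G)\ge0$ for some sofic approximation $\Sigma$, and $X$ carries an invariant Borel probability measure.
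\end{lemma}
\begin{proof}
Fix a section $u\colon G/H\to G$ and put $\beta(s,r)=u(sr)^{-1}s\,u(r)\in H$ for $s\in G$, $r\in G/H$. Then $\beta(st,r)=\beta(s,tr)\beta(t,r)$. Let $F_j\ni1_G$ be finite sets increasing to $G$. By amenability there is a nonempty finite $Q_j\subset G/H$ such that $Q'_j=\{r\in Q_j:F_j^2r\subset Q_j\}$ has at least $(1-1/j)|Q_j|$ elements. Let $O_j\subset X$ be a finite orbit of the subgroup generated by the elements $\beta(s,r)$ with $s\in F_j^2$ and $r\in Q_j$.

For $s\in F_j^2$, the formula $(r,x)\mapsto(sr,\beta(s,r)x)$ defines a partial injection of $Q_j\times O_j$, on the pairs with $sr\in Q_j$. Extend it to a permutation $\tau_s$, and put $\tau_s=\mathrm{id}$ for all other $s$. Set $\varphi_j(r,x)=u(r)x$. On $Q'_j\times O_j$ we have
\[
\tau_s\tau_t=\tau_{st},\qquad\varphi_j\circ\tau_s=s\varphi_j\qquad(s,t\in F_j).
\]
Let $\sigma_j$ be the product of $\tau$ with the $j$-th term of any sofic approximation of $G$. These maps form a sofic approximation $\Sigma$. Composing $\varphi_j$ with the projection to $Q_j\times O_j$ shows that $\Map(X,F,\delta,\sigma_j)\ne\varnothing$ for every $F,\delta$ and all large $j$. Hence $h_\Sigma(X,G)\ge0$. Any weak cluster point of the images of the uniform measures under $\varphi_j$ is invariant.
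\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:noentropy} and Corollary~\ref{c:sft}]
In both cases $G\in\cC$, and in case (a) the retractions have finite walls (Lemma~\ref{l:class}). Let $H$ be as in the definition of $\cC$. By Theorem~\ref{t:periodic}, every finitely generated subgroup of $H$ has a finite orbit in $X$. So Lemma~\ref{l:folner} applies. The system has the TMP and is homoclinically minimal by Lemma~\ref{l:dense}. The remaining assertions follow from Theorem~\ref{t:main} when $G$ is infinite, and surjunctivity is trivial when $G$ is finite.

A strongly irreducible subshift of finite type is expansive and has weak specification and the POTP. Corollary~\ref{c:sft} thus follows from case (b) and Theorem~\ref{t:periodic}.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}[No entropy gap without the TMP]\label{ex:even}
Let $G$ be free on $a,b$. For $h,m\in(\Z/2\Z)^G$ define
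\[
\Theta(h,m)(g)=\big(h(g)+h(ga),\ h(g)+h(gb),\ m(g),\ m(g)h(g)\big).
\]
The first two coordinates form the Ornstein--Weiss map \cite{OW}. The image $X$ of $\Theta$ is a factor of a full shift, so it is strongly irreducible and has a fixed point. The proper subshift $Y\subset X$ defined by $m=0$ is a full shift on four symbols, because the Cayley graph is a tree. Hence $h_\Sigma(Y,G)=\log4$ for every $\Sigma$.

A point of $X\setminus Y$ has exactly one preimage under $\Theta$, since $h$ is determined by its increments and one of its values. So there is an equivariant Borel injection of $X$ into the disjoint union of two full shifts on four symbols, a system of entropy $\log4$. Measure-theoretic sofic entropy is an isomorphism invariant, and topological sofic entropy is its supremum over invariant measures \cite{KL}. Therefore
\[
h_\Sigma(X,G)=h_\Sigma(Y,G)=\log4\qquad\text{for every }\Sigma .
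\]
Thus the Markov hypothesis cannot be deleted from Proposition~\ref{p:gap} or from \cite[Proposition 1.2]{CCL}. This $X$ is nevertheless surjunctive, since its periodic points are dense.
\end{example}

\begin{example}[A finitely presented algebraic system]\label{ex:alg}
Let $G=\Z[1/2]^2\rtimes\Z$ be the metabelian group generated by the standard basis $a,b$ of $\Z^2$ and an element $t$ with $t^{-1}at=a^2$ and $t^{-1}bt=b^2$. Impose Ledrappier's relation on every coset of $\Z^2$:
\[
X=\{x\in(\Z/2\Z)^G:x(g)+x(ga)+x(gb)=0\text{ for all }g\in G\}.
\]
This algebraic system is expansive. It is finitely presented, being dual to the quotient of $\Z[G]$ by the left ideal generated by $2$ and $1+a+b$.

Adding the relations at $g$, $ga$, and $gb$ gives $x(g)+x(ga^2)+x(gb^2)=0$. Hence $f(x)(g)=x(gt)$ defines an injective endomorphism of $(X,G)$. Every $y\in f(X)$ satisfies
\[
y(1_G)+y(tat^{-1})+y(tbt^{-1})=0 .
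\]
Let $y$ vanish outside $\Z^2$, and put $y(a^ib^j)=0$ if $i-j\equiv1\pmod3$ and $y(a^ib^j)=1$ otherwise. Then $y\in X$, but the displayed sum equals $1$, since $tat^{-1},tbt^{-1}\notin\Z^2$. So $(X,G)$ is not surjunctive.
\end{example}

The last construction shows what is at stake in removing the entropy hypothesis for all sofic groups.

\begin{proposition}\label{p:extension}
Let $p\colon\widetilde G\to G$ be a surjective homomorphism with finite kernel $N$, where $G$ is finitely presented. If every strongly irreducible subshift of finite type over $G$ is surjunctive, then the group $\widetilde G$ is surjunctive.
\end{proposition}
\begin{proof}
Fix a finite presentation of $G$ with symmetric generating set $S$. To each section $u\colon G\to\widetilde G$ of $p$ associate the configuration
\[
y_u(g)=\big(u(g)^{-1}u(gs)\big)_{s\in S}\in\prod_{s\in S}p^{-1}(s).
\]
It determines $u$ up to left multiplication by an element of $N$. The configurations $y_u$ are exactly the edge labelings of the Cayley graph for which opposite edges have inverse labels and the product along every translate of a relator is trivial. So they form a subshift of finite type $Y$. It is strongly irreducible, because the values of a section can be chosen independently.

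Let $\tau\colon A^{\widetilde G}\to A^{\widetilde G}$ be an injective cellular automaton, and put $X=Y\times(A^N)^G$. For $(y_u,w)\in X$ define $x\in A^{\widetilde G}$ by $x(u(g)n)=w(g)(n)$, and set
\[
f(y_u,w)=(y_u,w'),\qquad w'(g)(n)=\tau(x)(u(g)n).
\]
Since $\tau$ commutes with left translations by $\widetilde G$, the map $f$ does not depend on the choice of $u$ and is a cellular automaton on $X$. On each fiber over $Y$ it is conjugate to $\tau$. Hence $f$ is injective. It is then surjective by hypothesis, and so is $\tau$.
\end{proof}

\end{document}
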